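\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}^{2}}

\begin{document}

\title{A short proof of the relative algebraic torus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the relative algebraic torus theorem of Scott and
Swarup, in its full generality. The absolute theorem of Dunwoody and Swenson is
not used, and comes out as a special case. The only deep ingredient is the
convergence group theorem.
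\end{abstract}

\tableofcontents

\section{Introduction}

Stallings \cite{St} showed how to turn a nontrivial almost invariant subset of
a finitely generated group into a splitting over a finite subgroup. The
algebraic torus theorem of Dunwoody and Swenson \cite{DS} does the same for an
almost invariant set over a virtually polycyclic ($VPC$) subgroup of least
possible length. It produces a splitting over a $VPC$ subgroup of that length,
unless the ambient group is $VPC$ or $VPC$--by--Fuchsian. One part of the
problem had been settled earlier by Dunwoody and Roller \cite{DR}, and Bowditch
\cite{Bo} later gave another approach for two-ended subgroups. In Theorem 15.2
of \cite{SS}, Scott and Swarup extended the torus theorem to a group $G$
equipped with a finite family $\cS$ of subgroups. There $G$ need only be
finitely generated relative to $\cS$, and both the almost invariant set and the
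splitting are adapted to $\cS$.

Their proof, the only one we know, draws on a large body of theory. It embeds
$G$ in finitely generated overgroups, puts almost invariant sets in very good
position using cubings, and builds algebraic regular neighbourhoods. It then
uses an angle metric to construct an action on the circle, and appeals to
Swenson's criterion \cite{Sw} and to the method of \cite{DR}. Here we prove the
same statement, Theorem \ref{main}, without any of these. We quote only textbook
facts and the convergence group theorem \cite{Tu,Ga,CJ}, on which \cite{DS} and
\cite{SS} also depend. We do not consider the JSJ decompositions or the
$n$--canonical variants in \cite{SS}.

The overall plan is that of Dunwoody and Swenson: either crossing can be removed,
or the ends of the crossing sets lie on a circle. The savings come from four
places.

\begin{enumerate}
\item Crossing between sets with commensurable stabilisers is removed at the
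outset, by running Stallings' original argument in a quotient graph in which the
coboundaries are finite (Lemma \ref{narrow}).

\item One short covering argument (Lemma \ref{strip}) gives the symmetry of
strong crossing, the existence of the circle, and the direction in which a
stabiliser moves the sets crossing its own.

\item The circle is found without induction. A finite cross-connected family
determines a graph with no vertex of valence one, in which any cycle must use
every edge (Proposition \ref{order}). This replaces the construction in section
12 of \cite{SS}, whose technique is credited there to Guirardel. A similar cyclic
structure occurs in the cactus theorems for minimal cuts, see \cite{EP}.

\item One estimate (part 4) of Lemma \ref{finite}) shows that the groups in
$\cS$ are elliptic in the tree we construct, and that they contain no hyperbolic
elements of the Fuchsian group.
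\end{enumerate}

Several auxiliary lemmas are known in some form. We prove them all, and name
their sources as they appear.

Section \ref{prelim} fixes terminology. In section \ref{cuts} we replace almost
invariant sets by cuts in a graph, and in section \ref{trees} we obtain a
splitting from a family of cuts which is not cross-connected. Section \ref{vpc}
describes how cuts over $VPC$ groups cross, and section \ref{circle} constructs
the Fuchsian group. The theorem is stated and proved in section \ref{torus}.

\section{Preliminaries\label{prelim}}

A group is $VPCk$ if it is virtually polycyclic of Hirsch length $k$, and
$VPC(\leq k)$ has the obvious meaning. A subgroup of such a group is finitely
generated, and has finite index exactly when it has the same length. A finitely
generated group has only finitely many subgroups of each finite index, so each of
these contains a characteristic subgroup of finite index.

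We write $A+B$ for symmetric difference and $A^{\ast}$ for complement. Given a
subgroup $H$ of $G$, a subset of $G$ is \emph{$H$--finite} when finitely many
cosets $Hg$ cover it. Commensurable subgroups give the same notion. A set which
is both $H$--finite and $L$--finite is $(H\cap L)$--finite.

We follow the terminology of \cite{SS}. A \emph{group system of finite type}
$(G,\cS)$ is a countable group $G$ with a finite family $\cS=\{S_{i}\}$ of
subgroups which, together with a finite set $\Omega$, generate $G$. A set
$X\subset G$ is \emph{almost invariant over $H$} if $HX=X$ and $X+Xg$ is
$H$--finite for every $g\in G$. It is \emph{nontrivial} if neither $X$ nor
$X^{\ast}$ is $H$--finite. It is \emph{adapted} to $\cS$ if, for each $i$, there
is an almost invariant set $X_{i}$, over some subgroup, such that
$X_{i}S_{i}=X_{i}$ and $X+X_{i}$ is $H$--finite. For $M$ of infinite index in
$G$, the equation $e(G,M:\cS)=1$ says that every adapted almost invariant set
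over $M$ is trivial. A splitting of $G$ is \emph{adapted} to $\cS$ if each
$S_{i}$ fixes a vertex of its Bass--Serre tree.

By a \emph{Fuchsian group} we mean a discrete group of isometries of $\HH$, which
may reverse orientation. We use the following standard facts \cite{Be}. A
Fuchsian group without hyperbolic elements is finite, or is virtually cyclic and
fixes a parabolic point. A finitely generated Fuchsian group whose limit set is
$S^{1}$ has finite covolume, and has an invariant family of disjoint horoballs
centred at its parabolic points.

\begin{definition}
\label{type}The group $G$ is \emph{of $VPCn$--by--Fuchsian type relative to}
$\cS$ if it has a normal $VPCn$ subgroup $K$ such that $G/K$ is a non-elementary
Fuchsian group of finite covolume, and the following hold. Here a
\emph{peripheral} subgroup is the stabiliser in $G$ of a parabolic point.

\begin{enumerate}
\item Each $S_{i}$ has finite image in $G/K$, or lies in a peripheral subgroup.

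\item Each peripheral subgroup contains a conjugate of some $S_{i}$ whose image
in $G/K$ is infinite.
\end{enumerate}
\end{definition}

This is Definition 12.5 of \cite{SS} for a graph of groups which is a single
vertex, with the finiteness of the covolume made explicit.

\begin{theorem}
\label{cgt}(Tukia \cite{Tu}, Gabai \cite{Ga}, Casson and Jungreis \cite{CJ}) Let
$Q$ be a group of homeomorphisms of $S^{1}$. Suppose that every sequence of
distinct elements of $Q$ has a subsequence $g_{j}$ for which there are points $a$
and $b$ such that $g_{j}\rightarrow a$ uniformly on compact subsets of
$S^{1}-\{b\}$. Then $Q$ is topologically conjugate to a Fuchsian group.
\end{theorem}

\begin{remark}
This is often stated only for orientation preserving groups. Our $Q$ will be
finitely generated with limit set $S^{1}$, and then the general case follows in
the usual way. The orientation preserving subgroup is conjugate to a lattice. An
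element outside it induces a type preserving automorphism of the lattice, and so
an isometric involution of its Teichm\"{u}ller space. This fixes the midpoint of
the geodesic joining a point to its image, and there the automorphism is induced
by an isometry. Two homeomorphisms of $S^{1}$ inducing the same automorphism
agree on the dense set of attracting fixed points, and so are equal.
\end{remark}

\section{Cuts in the relative Cayley graph\label{cuts}}

Fix a group system $(G,\cS)$ of finite type. Its relative Cayley graph $\Gamma$
has vertex set $V=G\sqcup\bigsqcup_{i}G/S_{i}$. For each $g\in G$, it has an edge
from $g$ to $g\omega$ for each $\omega\in\Omega$, and an edge from $g$ to
$gS_{i}$ for each $i$. This graph is connected, and $G$ acts freely on its edges
with finitely many orbits. We write $d$ for its path metric.

A set of edges is \emph{$H$--finite} if it meets finitely many $H$--orbits, and a
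set $A\subset V$ is \emph{$H$--finite} if $A\cap G$ is. Let $\delta A$ be the set
of edges with exactly one endpoint in $A$, and let $H_{A}$ be the stabiliser of
$A$. For $v\in V$, put $A_{v}=\{g\in G:gv\in A\}$. Thus $A_{1}=A\cap G$, and
$A_{t}=A_{1}t^{-1}$ for $t\in G$.

\begin{definition}
A \emph{cut over} $H$ is an $H$--invariant set $A\subset V$ such that $\delta A$
is $H$--finite. It is \emph{nontrivial} if neither $A$ nor $A^{\ast}$ is $H$--finite.
\end{definition}

For a nontrivial cut, $H$ has finite index in $H_{A}$, because $H_{A}$ acts
freely on the non-empty set $\delta A$. The following dictionary appears in
section 6 of \cite{SS}.

\begin{lemma}
\label{dict}If $A$ is a cut over $H$, then $A_{v}+A_{1}$ is $H$--finite for each
$v\in V$, and $A_{1}$ is almost invariant over $H$ and adapted to $\cS$. Every
adapted almost invariant set over $H$ has the form $A_{1}$ for such a cut.
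\end{lemma}

\begin{proof}
Fix a path $\gamma$ from $1$ to $v$. If $g\in A_{v}+A_{1}$, then $g\gamma$
contains an edge of $\delta A$, and the set of such $g$ is $H$--finite. Taking
$v\in G$ gives almost invariance. Taking $v=S_{i}$ gives adaptedness, as then
$HA_{v}S_{i}=A_{v}$.

Conversely, given $X$ and the sets $X_{i}$, let $A$ consist of $X$ and those
vertices $gS_{i}$ with $g\in HX_{i}$. Every edge of $\delta A$ starts in one of
the $H$--finite sets $X+X\omega^{-1}$ or $X+HX_{i}\subset H(X+X_{i})$.
\end{proof}

The \emph{corners} of two cuts $X$ and $Y$ are $X\cap Y$, $X\cap Y^{\ast}$,
$X^{\ast}\cap Y$ and $X^{\ast}\cap Y^{\ast}$. The cuts are \emph{nested} if some
corner is empty. The next two lemmas adapt arguments from \cite{Sc} and
\cite{SS1}.

\begin{lemma}
\label{small}Let $X$ and $Y$ be nontrivial cuts. If $X\cap Y$ is the union of an
$H_{X}$--finite set and an $H_{Y}$--finite set, then it is both $H_{X}$--finite
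and $H_{Y}$--finite.
\end{lemma}

\begin{proof}
Let $X_{1}\cap Y_{1}\subset P\cup R$, where $P$ is $H_{X}$--finite and $R$ is a
finite union of cosets $H_{Y}r_{j}$. Choose $y\in Y_{1}-R$ and put
$t_{j}=r_{j}^{-1}y$. If $g\in X\cap H_{Y}r_{j}$, then $gt_{j}\in H_{Y}y\subset
Y-R$, so that $gt_{j}\notin X$ or $gt_{j}\in P$. Hence $g$ lies in the $H_{X}$--finite
set $(X_{1}+X_{t_{j}})\cup Pt_{j}^{-1}$. Thus $X\cap Y$ is $H_{X}$--finite, and
the hypothesis is symmetric.
\end{proof}

Such a corner is called \emph{small}, and $X$ and $Y$ \emph{cross} if no corner
is small. Write $X\leq Y$ if $X\cap Y^{\ast}$ is small. This relation is reversed
by complementation, and is transitive by Lemma \ref{small}. Write $X\sim Y$ if
$X\leq Y\leq X$, and $X<Y$ if $X\leq Y$ but $X\not\sim Y$. Two small corners must
be opposite, so they occur only if $X\sim Y$ or $X\sim Y^{\ast}$.

If $X\sim Y$, then $H_{X}$ and $H_{Y}$ are commensurable. Indeed, for suitable
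$t\in G$ the set $X_{1}+X_{t}$ contains a coset of $H_{X}$, and it is
$H_{Y}$--finite because $X_{1}+Y_{1}$ and $Y_{1}+Y_{t}$ are. The same holds with
$X$ and $Y$ exchanged.

Now fix a nontrivial cut $X$ whose stabiliser $H$ is finitely generated, and let
$E$ be the set of translates of $X$ and $X^{\ast}$.

\begin{lemma}
\label{finite}The set $E$ has the following properties.

\begin{enumerate}
\item There is $c$ such that, for all $u,v\in V$, at most $c\,d(u,v)$ elements of
$E$ contain $u$ but not $v$.

\item Outside finitely many $H$--orbits, each element of $E$ is nested with $X$,
and contains all or none of the endpoints of edges of $\delta X$.

\item Each $A\in E$ contains a vertex $p_{A}$ which lies in every $Y\in E$ with
$A<Y$.

\item For $A,B\in E$ and $g\in G$, the number of $Y\in E$ with $A<Y<gB$ is
finite. It stays bounded as $g$ ranges over any $S_{i}$.
\end{enumerate}
\end{lemma}

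\begin{proof}
1) If $\delta X$ consists of $k$ orbits of $H$, then each edge lies in the
coboundary of at most $2k$ elements of $E$.

2) Let $F_{0}$ be a finite connected subgraph containing $1$, a generating set of
$H$, and an edge from each $H$--orbit in $\delta X$. Then $F=HF_{0}$ is
connected and contains $\delta X$. Outside finitely many double cosets $HgH$, the
graphs $F$ and $gF$ have no common edge. In that case $F$ lies on one side of
$gX$, and $gF$ lies on one side of $X$. The intersection of the other two sides
has empty coboundary, so it is empty.

3) If $A<Y$ and these cuts are nested, then $A\subset Y$, since $A\cap Y^{\ast}$
is the only small corner. By 2), the corners $A\cap Y^{\ast}$ for the remaining
$Y>A$ form finitely many $H_{A}$--orbits. So their union is $H_{A}$--finite, and
we choose $p_{A}\in A$ outside it.

4) Such a $Y$ contains $p_{A}$ but not $gp_{B^{\ast}}$. If $g\in S_{i}$, then $g$
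fixes the vertex $S_{i}$, so $d(p_{A},gp_{B^{\ast}})\leq d(p_{A},S_{i})+d(S_{i},p_{B^{\ast}})$.
Now apply 1).
\end{proof}

We say that $g$ \emph{skewers} $Y\in E$ if $gY<Y$. In this case $Y^{\ast}%
<g^{j}Y^{\ast}<g^{m}Y^{\ast}$ for $0<j<m$. So part 4) shows that \emph{no element
of any $S_{i}$ skewers an element of $E$}.

\section{The tree of cross-connected components\label{trees}}

Two elements $Y$ and $Z$ of $E$ define the same \emph{wall} if $Y\sim Z$ or
$Y\sim Z^{\ast}$. A wall has two \emph{sides}, and we denote a wall or a side by
any cut representing it. The group $G$ acts transitively on the walls. The
classes of the equivalence relation on walls generated by crossing are the
\emph{cross-connected components}, or CCCs. Let $\Phi$ be the CCC of $X$, and let
$G_{0}$ be its stabiliser. An element of $G$ is \emph{skewering} if it skewers a
side of some wall of $\Phi$.

The tree in the next proof is a stripped down form of the regular neighbourhood
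of \cite{SS2}.

\begin{proposition}
\label{tree}Suppose that $G_{0}\neq G$. Suppose also that $G_{0}$ contains a
skewering element, or that $H$ has finite index in $G_{0}$. Then $G$ has an
adapted splitting over a subgroup $P$ of $G_{0}$ which contains no skewering
element, and there is a nontrivial cut over $P$.
\end{proposition}

\begin{proof}
If the walls $W$ and $Y$ are distinct and do not cross, then exactly one side of
$Y$ is greater than a side of $W$. We say that $W$ \emph{lies in} that side. Two
walls lying in opposite sides of $Y$ are \emph{separated} by $Y$. Crossing walls
are never separated.

Let $\Delta$ be the graph whose vertices are the CCCs, two of them being adjacent
if they contain walls which no wall separates. If $A<B$, then by Lemma
\ref{finite} there is a maximal chain $A=A_{0}<\cdots<A_{r}=B$, and consecutive
walls in it are not separated. So the CCCs of $A$ and $B$ are at distance at most
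$r$. Hence $\Delta$ is connected, and by part 4) of that lemma each $S_{i}$ has
bounded orbits in $\Delta$.

Let $T$ be the block tree of $\Delta$. Its vertices are the vertices of $\Delta$
and the blocks of $\Delta$ (the maximal connected subgraphs with no cut vertex),
and its edges record incidence. The group $G$ acts on $T$ without inversions.
Each $S_{i}$ has bounded orbits, and so fixes a vertex.

Every edge of $T$ is a translate of one of the form $(\Phi,\beta)$. As
$\beta-\{\Phi\}$ is non-empty and connected, the walls belonging to its vertices
all lie in the same side of any given wall of $\Phi$. Let $W$ be one of them.
Suppose that $g$ fixes the edge $(\Phi,\beta)$, and that $gY<Y$ with $Y$ in
$\Phi$. Replacing $(g,Y)$ by $(g^{-1},Y^{\ast})$ if necessary, we may assume that
$W$ lies in $Y$. Then so does $g^{-m}W$. Hence a side of $W$ satisfies
$W<g^{m}Y<Y$ for all $m>0$, contradicting Lemma \ref{finite}. Thus the stabiliser
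of $(\Phi,\beta)$ contains no skewering element.

Suppose that $G$ fixes a vertex of $T$. As $G_{0}\neq G$, this vertex is a block
$\beta$ containing every CCC. Then $G_{0}$ fixes $(\Phi,\beta)$, so by hypothesis
$G_{0}$ is $H$--finite. Also all walls outside $\Phi$ lie in one side of $X$, say
$X^{\ast}$. Put $p=p_{X}$ and $q=p_{X^{\ast}}$. For $g\notin G_{0}$ we have
$gX<X^{\ast}$ or $gX^{\ast}<X^{\ast}$, so one of $gp$ and $gq$ lies in $X^{\ast}$.
Thus $X_{p}\cap X_{q}\subset G_{0}$, and Lemma \ref{dict} shows that $X$ is
$H$--finite. This is a contradiction, so $G$ fixes no vertex.

As each $S_{i}$ fixes a vertex, there is an equivariant map $\Gamma\rightarrow T$
sending edges to paths. Its image is a subtree with finitely many orbits of
edges, and so contains a minimal invariant subtree. Collapsing all but one orbit
of edges of this subtree gives the required splitting. Finally, map $\Gamma$
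equivariantly to the resulting tree. The pre-image of a half-tree bounded by the
edge with stabiliser $P$ is a cut over $P$. It is nontrivial because both
half-trees contain images of elements of $G$ arbitrarily far from that edge,
whereas a $P$--finite subset of $G$ has bounded image.
\end{proof}

\section{Crossing of cuts over $VPC$ groups\label{vpc}}

In this section and the next we assume the following.

\begin{condition}
\label{cond}For some $n\geq0$, the stabiliser $H$ of $X$ is $VPC(n+1)$, every cut
over a $VPC(\leq n)$ subgroup is trivial, and $G$ is not $VPC(n+2)$.
\end{condition}

\subsection{Commensurable stabilisers}

The first lemma takes the place of the theorem of Dunwoody and Roller \cite{DR}.
The quotient graph in its proof is related to the compact hyperplanes used by
Niblo \cite{Ni}, and the last two paragraphs are Stallings' argument as presented
in \cite{SW}.

\begin{lemma}
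\label{narrow}After replacing $X$ by a nontrivial cut over a subgroup
commensurable with $H$, we may assume that crossing elements of $E$ never have
commensurable stabilisers.
\end{lemma}

\begin{proof}
Let $N$ be the commensuriser of $H$ in $G$. Form a connected $N$--graph
$\overline{\Gamma}$ from $\Gamma$ by identifying two vertices whenever no $gX$ with
$g\in N$ contains just one of them, and then discarding loops and repeated edges.
The $H$--orbits of these translates are finite. So, by part 2) of Lemma
\ref{finite}, the endpoints of $\delta X$ have only finitely many images. Hence $X$
has finite coboundary in $\overline{\Gamma}$.

Each edge of $\overline{\Gamma}$ lies in the coboundary of some $gX$ with $g\in N$.
So its pre-image is $H$--finite, and it is fixed pointwise by a subgroup of finite
index in $H$. It follows that any vertex set $A$ of $\overline{\Gamma}$ with finite
coboundary is a cut over a subgroup of finite index in $H$, when pulled back to
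$V$. For the rest of this proof coboundaries are taken in $\overline{\Gamma}$. Let
$k$ be the least value of $|\delta A|$ among such cuts which are nontrivial, and
call those attaining it \emph{narrow}.

Fix a vertex $v$ of a narrow cut. We claim that some narrow cut is minimal among
those containing $v$. Otherwise there is a strictly decreasing sequence of narrow
cuts $A^{(j)}$ whose intersection $B$ contains $v$. Each edge of $\delta B$ lies
in $\delta A^{(j)}$ for all large $j$. So $\delta B$ is finite, and is contained in
$\delta A^{(j)}$ for some $j$. Then $\delta A^{(j)}$ is the disjoint union of the
non-empty sets $\delta B$ and $\delta(A^{(j)}-B)$. Thus $B$ and $A^{(j)}-B$ are both
trivial, and so $H$--finite. This is impossible as $A^{(j)}$ is nontrivial.

Let $A$ be such a minimal cut, and suppose that it crosses $A^{\prime}=gA$, with
$g\in N$. All four corners are nontrivial. The coboundaries of two opposite
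corners have at most $|\delta A|+|\delta A^{\prime}|=2k$ edges in total, so all
four corners are narrow. The one containing $v$ contradicts the minimality of
$A$. Hence we can replace $X$ by $A$.
\end{proof}

From now on $X$ is chosen in this way. For the next result, compare Lemma 2.13 of
\cite{SS1}.

\begin{lemma}
\label{stab}The group $H$ has finite index in the stabiliser of the wall $X$.
\end{lemma}

\begin{proof}
Otherwise $J=\{g:gX\sim X\}$ has an infinite orbit $JX$. The members of $JX$ have
commensurable stabilisers, so the $H$--orbits in $JX$ are finite. By part 2) of
Lemma \ref{finite}, each member is comparable under inclusion with all the others
apart from a fixed finite number $k$. In particular $gX\subsetneq X$ for some $g\in
J$. The members of a finite $H$--orbit are pairwise incomparable, so each $H$--orbit
in $JX$ has at most $k+1$ members. Hence the kernel $L$ of the action of $J$ on
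$JX$ has finite index in $H$.

By part 1) of Lemma \ref{finite}, no vertex lies in all of the sets $g^{m}X$, or in
none of them. So the translates of the $L$--finite set $X-gX$ by powers of $g$
cover $V$. As $g$ normalises $L$, the $VPC(n+2)$ group $L\langle g\rangle$ has finite
index in $G$, contrary to Condition \ref{cond}.
\end{proof}

\subsection{Translations}

Let $K$ be a subgroup of a $VPC(n+1)$ group $L$. We say that $h\in L$
\emph{translates $L$ over $K$} if $h$ normalises $K$, no positive power of $h$ lies
in $K$, and $K\langle h\rangle$ has finite index in $L$. This forces $K$ to be
$VPCn$. The following is due to Houghton; see section 11 of \cite{SS}.

\begin{lemma}
\label{poly}Let $K$ be a subgroup of a $VPC(n+1)$ group $L$, and let $B$ be a
nontrivial almost invariant subset of $L$ over $K$. Then some $h$ translates $L$
over $K$, and has $h^{m}\in B$ and $h^{-m}\notin B$ for all large $m$.
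\end{lemma}

\begin{proof}
Regard $B$ as a subset of $K\backslash L$. After passing to a quotient, we may
assume that $L$ acts faithfully on this set. As an infinite $VPC$ group, $L$ has an
infinite finitely generated abelian normal subgroup $A$. The $A$--orbits are
permuted transitively by $L$. They are infinite, since otherwise a subgroup of
finite index in $A$ would act trivially. All but finitely many of them lie in $B$
or in $B^{\ast}$, because $A$ is finitely generated.

If one orbit met $B^{\ast}$ in a finite set, then by almost invariance all would.
None could then lie in $B^{\ast}$, and $B^{\ast}$ would be finite. The same applies
to $B$. So every orbit meets both sets infinitely, and there are only finitely
many orbits. Thus $KA$ has finite index in $L$, and the abelian group $A/(A\cap K)$
has more than one end, and so has rank $1$.

Choose $h\in A$ whose image generates a characteristic infinite cyclic subgroup of
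$A/(A\cap K)$. Inverting $h$ if necessary, we have $Kh^{m}\in B$ and $Kh^{-m}\notin
B$ for large $m$. For each $k\in K$ there is a sign such that $Kh^{m}k=Kh^{\pm m}$
for all $m$. This sign is $+$ because $B+Bk$ is finite. So $h$ normalises $K$.
\end{proof}

For $h\in G$ and $B\subset V$, write $h^{+}\in B$ if, for each vertex $v$, we have
$h^{m}v\in B$ for all large $m$. Define $h^{-}\in B$ in the same way using
$h^{-1}$. Let $\delta_{A}B$ be the set of edges of $\delta B$ with both endpoints in
$A$.

\begin{lemma}
\label{tail}Let $A$ be a cut over a $VPC(n+1)$ group $L$.

\begin{enumerate}
\item If no positive power of $h$ lies in $L$, then each of $h^{+}$ and $h^{-}$ lies
in $A$ or in $A^{\ast}$.

\item Let $h$ translate $L$ over $K$. Let $B\subset V$ be invariant under a subgroup
commensurable with $K$, with $h^{+},h^{-}\in B^{\ast}$. Then the edges of $\delta A$
with an endpoint in $B$ form a $K$--finite set, and every $L$--finite subset of $B$
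is $K$--finite.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For each edge $e$, the edges $h^{m}e$ lie in distinct $L$--orbits, so only
finitely many lie in $\delta A$. Apply this to the edges of paths from $1$ to $h$
and from $1$ to $v$.

2) Choose a characteristic subgroup $K_{0}$ of finite index in $K$ which preserves
$B$. Then $K_{0}\langle h\rangle$ has finite index in $L$. For each vertex $v$, only
finitely many of the sets $K_{0}h^{m}v$ meet $B$. Both statements follow.
\end{proof}

The next lemma is where Condition \ref{cond} does most of its work. It replaces
Lemma 2.11 of \cite{DS} and its relative version in section 11 of \cite{SS}, from
whose proof the idea of covering a half-space by translates is taken.

\begin{lemma}
\label{strip}Let $A$ be a nontrivial cut over a $VPC(n+1)$ group $L$, and let $h$
translate $L$ over $K$. Let $B\subset V$ be invariant under a subgroup commensurable
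with $K$, with $h^{+}\in B$ and $h^{-}\in B^{\ast}$. Then $D=A\cap B\cap hB^{\ast}$
has $K$--infinite coboundary, and $\delta_{A}B$ is $K$--infinite.
\end{lemma}

\begin{proof}
For $v\in A$ there is a least $m$ with $h^{m}v\in B$, and then $h^{m}v\in D$. So the
translates of $D$ by powers of $h$ cover $A$, and $D$ is not $L$--finite. Nor is
$D^{\ast}$, which contains $A^{\ast}$. As $D$ is invariant under a subgroup of finite
index in $K$, Condition \ref{cond} forces $\delta D$ to be $K$--infinite. By Lemma
\ref{tail}, applied to $B\cap hB^{\ast}$, the set $\delta D\cap\delta A$ is
$K$--finite. The rest of $\delta D$ lies in $\delta_{A}B\cup h\,\delta_{A}B$.
\end{proof}

\subsection{Strong crossing}

The two lemmas here correspond to results of \cite{DS} and of section 11 of
\cite{SS}, and the proof of the second follows the one given in \cite{SS}.

\begin{lemma}
\label{strong}Let $Y,Z\in E$ cross, and put $K=H_{Y}\cap H_{Z}$.

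\begin{enumerate}
\item There are elements $y$ and $z$ translating $H_{Y}$ and $H_{Z}$ over $K$, such
that $y^{+}\in Z$, $y^{-}\in Z^{\ast}$, $z^{+}\in Y$ and $z^{-}\in Y^{\ast}$.

\item If $Y^{\prime}\in E$ and $H_{Y^{\prime}}$ is commensurable with $H_{Y}$, then
$Y^{\prime}$ and $Y$ define the same wall.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By Lemma \ref{narrow}, $K$ is $VPC(\leq n)$. By Lemma \ref{dict}, for each vertex
$v$ the sets $H_{Y}\cap Z_{v}$ and $H_{Y}\cap Z$ differ by a $K$--finite set. As
$\delta Y$ is a finite non-empty union of $H_{Y}$--orbits, it follows that
\begin{equation}
\delta_{Z}Y\text{ is }K\text{--finite if and only if }H_{Y}\cap Z\text{ is }%
K\text{--finite.}\label{eq}
\end{equation}
The same holds with $Y$ and $Z$ exchanged or complemented. Now
\[
\delta(Y\cap Z)\subset\delta_{Z}Y\cup\delta_{Y}Z\cup(\delta Y\cap\delta Z),
\]
and the last set is $K$--finite. So if $H_{Y}\cap Z$ and $H_{Z}\cap Y$ were both
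$K$--finite, then $Y\cap Z$ would be a nontrivial cut over $K$, contradicting
Condition \ref{cond}. The same applies to the other corners. Hence, after exchanging
$Y$ and $Z$ if necessary, $H_{Y}\cap Z$ is a nontrivial almost invariant subset of
$H_{Y}$ over $K$. Lemma \ref{poly} and part 1) of Lemma \ref{tail} now supply $y$. By
Lemma \ref{strip}, both $\delta_{Y}Z$ and $\delta_{Y^{\ast}}Z$ are $K$--infinite. So
(\ref{eq}) lets us obtain $z$ in the same way.

2) Let $A$ be any nontrivial cut over a subgroup of finite index in $H_{Y}$. Lemma
\ref{strip}, applied with a power of $y$, shows that $\delta_{A}Z$ and
$\delta_{A^{\ast}}Z$ are $K$--infinite. So $A$ contains exactly one of $z^{+}$ and
$z^{-}$, by Lemma \ref{tail}. This applies to $Y$ and to $Y^{\prime}$. Therefore the
cut $Y+Y^{\prime}$ contains both or neither, and must be trivial.
\end{proof}

\begin{lemma}
\label{common}If $Y,Z\in E$ both cross $X$, then $K=H\cap H_{Y}$ and $K^{\prime}=H\cap
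H_{Z}$ are commensurable.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{strong} both groups are $VPCn$, and there are elements $h$
and $z$ translating $H$ and $H_{Z}$ over $K^{\prime}$, and $y$ translating $H_{Y}$
over $K$. Choose $k\in K\cap K^{\prime}\langle h\rangle$ outside $K^{\prime}$. Then no
positive power of $k$ lies in $H_{Z}$, and $k^{+}$ and $k^{-}$ lie on opposite sides of
$Z$, as $h^{+}$ and $h^{-}$ do. Since $k\in H_{Y}$, the set $H_{Y}\cap Z$ is nontrivial
almost invariant in $H_{Y}$ over $K^{\prime\prime}=H_{Y}\cap H_{Z}$. By Lemma
\ref{poly}, $K^{\prime\prime}$ is $VPCn$. It contains no positive power of $k$, so it
is not commensurable with $K$.

Hence we can choose $x\in K^{\prime\prime}\cap K\langle y\rangle\cap K^{\prime}\langle
z\rangle$ outside $K$. No positive power of $x$ lies in $K$, and so none lies in $H$.
But $x$ normalises $K$ and $K^{\prime}$, which generate a subgroup of finite index in
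$H$. By part 2) of Lemma \ref{strong}, $x$ preserves the wall $X$. This contradicts
Lemma \ref{stab}.
\end{proof}

\section{CCCs with more than one wall\label{circle}}

Assume now that $\Phi$ has more than one wall. In this section all walls belong to
$\Phi$. By Lemma \ref{common} and cross-connectedness, there is a $VPCn$ group $K$
which is commensurable with $H_{Y}\cap H_{Z}$ whenever $Y$ and $Z$ cross. Each $H_{Y}$
then contains a subgroup of finite index in $K$. So, by part 2) of Lemma \ref{strong},
$H_{Y}\cap H_{Z}$ is commensurable with $K$ for any two distinct walls.

\subsection{The cyclic order}

For each wall $Y$, choose $y$ translating $H_{Y}$ over a subgroup commensurable with
$K$. No positive power of $y$ preserves another wall. So each of $y^{+}$ and $y^{-}$
lies on one side of every other wall. We call $y^{+}$ and $y^{-}$ the \emph{ends} of
$Y$, and regard ends of different walls as different.

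Let $B$ be a finite intersection of sides of other walls. By Lemma \ref{tail}, $B$
contains an end of $Y$ if and only if it meets the stabiliser of the wall $Y$ in a
$K$--infinite set. This description depends neither on $y$ nor on the cuts which
represent the walls. Thus $G_{0}$ acts on the set $\cE$ of all ends, respecting the
sides on which they lie.

If $Y$ and $Z$ cross, then $Z$ separates the ends of $Y$, by Lemma \ref{strong}. If
$Y$ and $Z$ are distinct walls and $Y\cap Z$ is small, then both ends of $Y$ lie in
$Z^{\ast}$. For if $v\in Y\cap G$, the points $y^{m}v$ lie in $Y$ and in distinct
cosets of $H_{Z}$.

\begin{proposition}
\label{order}There is a cyclic order on $\cE$, preserved or reversed by each element
of $G_{0}$, with the following property. For each wall $Y$, the ends lying in $Y$ and
those lying in $Y^{\ast}$ form the two open intervals bounded by the ends of $Y$.
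\end{proposition}

\begin{proof}
Let $F$ be a finite cross-connected set of at least two walls. A \emph{region} is a
choice of one side of each wall of $F$, and we identify it with the intersection of
those sides. An end of a wall $Y$ of $F$ chooses a side of every other wall of $F$, and
so determines two regions which differ only at $Y$. Let $C_{F}$ be the graph which has
an edge joining these two regions for each such end, and has no other vertices.

No vertex of $C_{F}$ has valence one. For let the region $Y\cap B$ be incident to the
end $y^{+}$, say, where $B$ is the intersection of the sides of the other walls which
contain $y^{+}$. One of these walls crosses $Y$, so $y^{-}\in B^{\ast}$. By Lemma
\ref{strip}, $\delta_{Y}B$ is $K$--infinite. So for some other wall $Z$ of $F$, a
$K$--infinite set of edges of $\delta Z$ has endpoints in $Y\cap B$. By Lemma
\ref{tail}, this region is also incident to an end of $Z$.

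Hence $C_{F}$ contains a cycle. If the cycle uses one end of a wall $Y$, it must use
the other in order to return to its original side of $Y$. If $Z$ crosses $Y$, these
two ends lie on opposite sides of $Z$, so the cycle also uses an end of $Z$. As $F$ is
cross-connected, the cycle is the whole of $C_{F}$. This orders the ends of the walls
of $F$ cyclically, up to reversal, and the stated property is clear.

If $F\subset F^{\prime}$, forgetting the extra walls maps $C_{F^{\prime}}$ onto $C_{F}$
by collapsing the extra edges. So these orders are compatible, and together they order
$\cE$. The construction is invariant under $G_{0}$, up to reversal.
\end{proof}

We identify each side with its interval. For distinct walls, crossing now means that
the pairs of ends are linked, and $Y<Z$ means that the interval $Y$ lies in the
interval $Z$.

If $Y$ and $Z$ cross, then $H_{Y}\cap H_{Z}$ fixes their four ends, and so preserves
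the cyclic order. It has finite orbits on $\cE$, being commensurable with $K$. So it
acts trivially. Conversely, the kernel of the action of $G_{0}$ on $\cE$ preserves the
walls $Y$ and $Z$. Hence this kernel is commensurable with $K$, and from now on we take
$K$ to be the kernel. Then $K\langle y\rangle$ has finite index in the stabiliser of
the wall $Y$.

\subsection{The convergence action}

The following argument plays the part of Swenson's criterion \cite{Sw}, which was its
model.

\begin{lemma}
\label{dyn}Let $Z$ cross $Y$, with $y^{+}\in Z$.

\begin{enumerate}
\item $yZ<Z$.

\item The walls crossing $Y$ form finitely many $\langle y\rangle$--orbits, and no two
walls in one orbit cross.

\item Only finitely many walls cross both of two distinct walls which do not cross.

\item Every end other than $y^{+}$ lies in $y^{m}Z^{\ast}$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
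1) By Lemma \ref{strip}, $Y\cap Z\cap yZ^{\ast}$ has $K$--infinite coboundary. Neither
end of $Y$ lies in $Z\cap yZ^{\ast}$. So, by Lemma \ref{tail}, an end of $Z$ lies in
$Y\cap yZ^{\ast}$, or an end of $yZ$ lies in $Y\cap Z$. In either case, as we travel
along the interval $Y$ from $y^{-}$ to $y^{+}$, we meet the end of $Z$ before that of
$yZ$. The same holds along $Y^{\ast}$. Thus $yZ<Z$.

2) The first statement follows from part 2) of Lemma \ref{finite}, as $K$ preserves
every wall. The second follows from 1).

3) Suppose that $Y<W$ and that infinitely many walls cross both. By 2), there is a wall
$U$ crossing $Y$ such that $y^{m}U$ crosses $W$ for infinitely many $m$. So $U$ crosses
infinitely many of the distinct walls $y^{-m}W$. By 2) applied to $U$, two of these, say
$W^{\prime}$ and $y^{k}W^{\prime}$, do not cross. Both intervals contain the interval
$Y$. So both contain the end of $U$ which lies in $Y$, and omit the other end of $U$.
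Hence one contains the other. Changing the sign of $k$ if necessary, we obtain
$Y<y^{kj}W^{\prime}<W^{\prime}$ for all $j>0$. This contradicts Lemma \ref{finite}.

4) This is clear for $y^{-}$, so consider the ends of a wall $U$ other than $Y$. The
intervals $y^{m}Z$ decrease, so each end of $U$ lies in all of them or eventually lies
in $y^{m}Z^{\ast}$. If both ends lie in all of them, then a side of $U$ satisfies
$U<y^{m}Z<Z$ for all $m>0$, contradicting Lemma \ref{finite}. If just one does, then
$y^{-m}U$ crosses both $Z$ and $yZ$ for all large $m$, contradicting 3).
\end{proof}

By part 2) the set $\cE$ is countable. By part 4), applied to $(y,Z)$ and to
$(y^{-1},Z^{\ast})$, every end is a limit of ends from both sides. So $\cE$ embeds in
$S^{1}$ as a dense subset, preserving cyclic order, and $Q=G_{0}/K$ becomes a group of
homeomorphisms of $S^{1}$. Part 4) also shows that $y^{m}\rightarrow y^{\pm}$ as
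$m\rightarrow\pm\infty$, uniformly on compact subsets of $S^{1}-\{y^{\mp}\}$.

\begin{proposition}
\label{fuchs}The group $Q$ is conjugate to a non-elementary Fuchsian group of finite
covolume. Every element of $G_{0}$ with hyperbolic image in $Q$ has a skewering power.
\end{proposition}

\begin{proof}
First, any two distinct points $a,b$ of $S^{1}$ are linked with the ends of some wall.
This is clear if they are themselves the ends of a wall. Otherwise, if the claim fails,
each wall has both its ends in exactly one of the two closed arcs from $a$ to $b$. Both
arcs occur, by density, and crossing walls use the same arc. This contradicts
cross-connectedness.

Next, for $\varepsilon>0$, only finitely many walls have ends at distance at least
$\varepsilon$. For otherwise the ends of a sequence of distinct walls converge to two
distinct points. These are linked with the ends of some wall $Y$, so our walls
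eventually cross $Y$. By Lemma \ref{dyn}, a subsequence has the form $y^{m_{j}}Z$ with
$|m_{j}|\rightarrow\infty$. But the distance between the ends of these walls tends to $0$.

Now let $g_{j}$ be distinct elements of $Q$. If some wall $Y$ has the same image under
infinitely many $g_{j}$, then a subsequence has the form $gy^{m_{j}}$ with
$m_{j}\rightarrow+\infty$ or $m_{j}\rightarrow-\infty$. This converges as Theorem
\ref{cgt} requires. Otherwise, for every wall $Y$, the distance between the ends of
$g_{j}Y$ tends to $0$. Pass to a subsequence such that, for one wall $Y$, these ends
converge to a point $a$. The same then holds for any wall crossing $Y$, and hence for
every wall. Thus $g_{j}\xi\rightarrow a$ for all $\xi\in\cE$. Choose $x\neq a$, and pass
to a subsequence such that $g_{j}^{-1}x$ converges to a point $b$. Let $I$ be a closed
arc which omits $b$ and has endpoints in $\cE$. For large $j$, the arc $g_{j}I$ omits $x$
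and has both endpoints near $a$. So $g_{j}\rightarrow a$ uniformly on $I$.

By Theorem \ref{cgt}, $Q$ is conjugate to a Fuchsian group. Its limit set contains $\cE$,
and so is $S^{1}$. The group $G_{0}$ acts on the connected graph whose vertices are the
walls of $\Phi$ and whose edges record crossing. It has one orbit of vertices, finitely
many orbits of edges, and finitely generated vertex stabilisers. So $G_{0}$ is finitely
generated, and $Q$ has finite covolume. Finally, the fixed points of a hyperbolic element
are linked with the ends of some wall, and a large power of the element skewers the side
which contains its attracting point.
\end{proof}

\section{The Relative Torus Theorem\label{torus}}

We can now prove Theorem 15.2 of \cite{SS}. Its hypothesis $e(G:\cS)=1$ is the case
$M=1$ of the hypothesis below.

\begin{theorem}
\label{main}(The Relative Torus Theorem) Let $(G,\cS)$ be a group system of finite type,
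and let $n\geq0$. Assume that $e(G,M:\cS)=1$ for every $VPC(\leq n)$ subgroup $M$, and that
some $VPC(n+1)$ subgroup has a nontrivial almost invariant set over it which is adapted to
$\cS$. Then at least one of the following is true.

\begin{enumerate}
\item $G$ is $VPC(n+2)$.

\item $G$ has a splitting over a $VPC(n+1)$ subgroup which is adapted to $\cS$.

\item $G$ is of $VPCn$--by--Fuchsian type relative to $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G$ is not $VPC(n+2)$. By Lemma \ref{dict}, there is a nontrivial cut $X$
satisfying Condition \ref{cond}, and we choose it as in Lemma \ref{narrow}. As before,
$\Phi$ is its CCC and $G_{0}$ is the stabiliser of $\Phi$.

Suppose first that $\Phi$ is a single wall. By Lemma \ref{stab}, $H$ has finite index in
$G_{0}$. As $X$ is nontrivial, $G_{0}\neq G$. Proposition \ref{tree} gives an adapted
splitting over a subgroup $P$ of $G_{0}$, so $P$ is $VPC(\leq n+1)$. There is a nontrivial
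cut over $P$, so $P$ is $VPC(n+1)$ and 2) holds.

Now suppose that $\Phi$ has more than one wall, so that section \ref{circle} applies. If
$G_{0}\neq G$, we can again use Proposition \ref{tree}, since $G_{0}$ contains skewering
elements by Lemma \ref{dyn}. By Proposition \ref{fuchs}, the image of $P$ in $Q$ has no
hyperbolic elements, and so is virtually cyclic. Thus $P$ is $VPC(\leq n+1)$, and 2) holds
as before.

Finally suppose that $G_{0}=G$, so that $G/K=Q$. We verify the two conditions of Definition
\ref{type}. No $S_{i}$ contains a skewering element, as noted after Lemma \ref{finite}. So
its image in $Q$ has no hyperbolic elements, which gives the first condition.

Suppose that the second fails for the stabiliser of a parabolic point $q$. Then each $S_{i}$
fixes a point of $\HH$, or a parabolic point outside the orbit $Gq$. So there is an
equivariant map $f$ which sends the vertices of $\Gamma$ to such points, sends $G$ into
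$\HH$, and sends edges to geodesic segments or rays. Let $\ell$ be the geodesic from $q$ to
another point of $Gq$. Let $A$ be the set of vertices which $f$ sends into one of the two
closed half-planes bounded by $\ell$, including its arc at infinity. Then $KA=A$, and the
image of each edge of $\delta A$ meets $\ell$.

Take an invariant family of disjoint horoballs at the parabolic points. Shrink them so that
those centred in $Gq$ miss the images of all edges, and the others miss $\ell$. Then the
images of edges meet $\ell$ only within a compact segment, and the image of any one edge
meets translates of $\ell$ only within a compact segment. As $Q$ acts properly, $\delta A$ is
$K$--finite. Since the limit set of $Q$ is $S^{1}$, each side of $\ell$ contains infinitely
many points of $f(G)$. Thus $A$ is a nontrivial cut over the $VPCn$ group $K$, contradicting
Condition \ref{cond}. Hence 3) holds.
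\end{proof}

\begin{remark}
In cases 1) and 3), every $S_{i}$ is $VPC$. So if some $S_{i}$ is not $VPC$, there is always
an adapted splitting, which includes Theorem 15.1 of \cite{SS}. Taking $\cS$ empty gives the
absolute theorem. The countability of $G$ was not used.
\end{remark}

\end{document}
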